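\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{Detection of Sparse Mixtures with a Unimodal Base:\\ Scan Tests and the Exact Price of Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arias-Castro and Ying showed that scan tests detect sparse mixtures as well as an oracle scan, to first order, under several types of tail conditions. We prove that these tests match the likelihood ratio test to first order for every unimodal base distribution, with no tail condition. We then determine the cost of not knowing the alternative. Let $H$ be the Hellinger distance between the two hypotheses for one observation, so that the likelihood ratio test needs $nH^2\to\infty$. In the worst case, the best scan test needs $nH^2$ of order $(\log n)^2$, while a scan over dyadic partitions needs only order $\log n$. For a mixture of $k$ unimodal distributions and a contamination fraction $n^{-\beta}$, $0<\beta<1$, the exact worst-case threshold over all tests is $\frac12\log k+\frac12\min(1,\beta+\frac12)\log n$. One test attains it for all $\beta$, and also attains the exact constant in each unimodal power-law model with bounded density. Without a shape condition, it can happen that no adaptive test achieves the detection boundary.
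\end{abstract}

\section{Introduction}

We study the following detection problem. Given a distribution $F$ on the real line with density $f$, we test
\begin{equation}
\mathcal H_0:\ X_1,\dots,X_n \overset{\rm iid}{\sim} F
\qquad\text{versus}\qquad
\mathcal H_1:\ X_1,\dots,X_n \overset{\rm iid}{\sim} G:=(1-\eps)F+\eps F(\cdot-\mu),
\end{equation}
where $\eps=\eps_n\in(0,1/2]$ and $\mu=\mu_n>0$ are unknown. Tests have a fixed level $\alpha\in(0,1)$. A test is \emph{powerful} if its power tends to 1, and \emph{powerless} if its power tends to $\alpha$.

For normal $F$ and $\eps=n^{-\beta}$, \citet{ingster} found the detection boundary of the likelihood ratio test, and \citet{dj} showed that the higher criticism achieves it without knowing $(\eps,\mu)$. \citet{caiwu} and \citet{ditzhaus} extended this to other mixtures, under conditions on the likelihood ratio at extreme quantiles. \citet{kotekal} works under a large deviation principle, with a test that adapts to $\eps$ but uses the contaminating distribution.

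\subsection{The price of adaptation}

Let $g$ be the density of $G$ and put $H^2=\int(\sqrt g-\sqrt f)^2$. It is classical that the likelihood ratio test is powerful if $nH^2\to\infty$ and powerless if $nH^2\to0$; see \citep{caiwu}. We can therefore compare tests without parameterizing $\mu$, by asking how large $nH^2$ must be for a test to be powerful. We call this the \emph{price} of the test. A test with a polylogarithmic price achieves the detection boundary in the usual first-order sense (Corollary~\ref{cor:first}). Higher-order comparisons of tests in the normal model are made by \citet{porter}.

We call $F$ \emph{unimodal} if $f$ is nondecreasing to the left of some point and nonincreasing to its right. The density may be unbounded or discontinuous, and its tails are arbitrary.

\subsection{Scan tests}

Let $N(I)$ be the number of observations in $I$. A \emph{scan test} rejects if $N(I)\ge c_I$ for some $I$ in a given family of closed intervals. \citet{ay} introduced two such tests for the present problem. The Stouffer scan rejects for large values of
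\[
S_n=\sup_{I:\,F(I)\le1/2}\frac{N(I)-nF(I)}{\sqrt{nF(I)(1-F(I))+1}}.
\]
The Tippett scan rejects for small values of
\[
T_n=\min_{i<j}\mathsf B\big(U_{(j)}-U_{(i)};\,j-i,\,n-j+i+1\big),
\]
where $U_{(i)}$ are the ordered values of $1-F(X_i)$ and $\mathsf B$ is the beta distribution function. They proved that $\P_0(S_n\ge3\log n)\to0$ \citep[Th.~1]{ay}. They also showed that both tests match the best single interval, to first order, in several classes of tails. These include power laws, where the higher criticism falls short. Limiting null distributions of related statistics were later obtained by \citet{yz}.

The closest work with a shape condition in place of a tail condition appears to be that of \citet{cv}, on location estimation. They attain the two-point Hellinger rate up to a logarithmic factor for a known unimodal density, and show that this fails for general symmetric densities. They also use interval counts to capture Hellinger distances for mixtures of log-concave densities, building on the quantization bounds of \citep{bhatt,pensia}.

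\subsection{Content}

For unimodal $F$ we obtain the following worst-case prices. To our knowledge they are new.
\begin{center}
\begin{tabular}{llll}
\hline
Test & Range & Sufficient $nH^2$ & Optimality\\
\hline
Stouffer scan & $\beta\ge1/2$ & $C(\log n)^3$ & first order\\
Tippett scan & $\beta\ge1/2$ & $C(\log n)^2$ & best order among scan tests\\
Tree scan & $\beta\ge1/2$ & $C\log n$ & best order among all tests\\
Likelihood scan & $0<\beta<1$ & $\big(\frac12\min(1,\beta+\frac12)+\delta\big)\log n$ & best constant among all tests\\
\hline
\end{tabular}
\end{center}
Here $\delta>0$ is arbitrary. The first three tests use only the p-values. Section~\ref{sec:oracle} constructs an oracle partition, from which Section~\ref{sec:scan} derives their performance. Section~\ref{sec:lik} contains the main result, the exact price for mixtures of $k$ unimodal distributions (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Section~\ref{sec:ex} gives the exact constant in power-law models, and a fixed $F$ for which adaptation is impossible. Section~\ref{sec:disc} states what is left open.

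Throughout, $C$ denotes a constant that may change from line to line. We use that $H^2\le2\eps$, that total variation distance is at most Hellinger distance, and that squared Hellinger distance is subadditive over products. We also use
\begin{equation}\label{psi}
\psi(y):=y\log y-y+1\ \ge\ \big(2+\log\min(y,1)\big)(\sqrt y-1)^2,\qquad y>0,
\end{equation}
which holds because $t\mapsto\psi(t^2)$ vanishes to second order at $1$ and has second derivative $4+4\log t$. If $N$ is binomial or Poisson with mean $\lambda$, Chernoff's bound and \eqref{psi} give
\begin{equation}\label{chernoff}
\P(N\ge x)\le e^{-\lambda\psi(x/\lambda)}\le e^{-2(\sqrt x-\sqrt\lambda)^2},\qquad x\ge\lambda.
\end{equation}

\section{Oracle partition}\label{sec:oracle}

The \emph{dyadic intervals} of level $i$ are the preimages under the distribution function $F$ of $[j2^{-i},(j+1)2^{-i})$, $0\le j<2^i$, the last one being closed at $1$. A \emph{dyadic partition} is a finite partition of $\R$ into dyadic intervals. Define
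\[
D(Q)=\big(\sqrt{G(Q)}-\sqrt{F(Q)}\big)_+^2,\qquad \Delta(\cP)=n\sum_{Q\in\cP}D(Q).
\]

\begin{lem}\label{lem:part}
There is a universal constant $C_0$ with the following property. Let $F$ be unimodal, $n\ge3$, $\eps\le n^{-1/2}$ and $\tau\ge4$. If $nH^2\ge C_0\tau^2\log n$, there is a dyadic partition $\cP$ with $nF(Q)\ge\tau^2$ for all $Q\in\cP$ and
\[
\Delta(\cP)\ge\tau^2\max\big(|\cP|/163,\ \log n\big).
\]
\end{lem}

\begin{proof}
Since $H^2\le2\eps$, we have $\eps\ge1/n$ and $\tau^2\le n$. Place the mode at $0$, so that $f(x)\le1/|x|$. Let
\[
x_0=\inf\{x>0:f(x)\le1/(n\mu)\},\qquad I_0=[x_0,x_0+\mu],
\]
and note that $F(I_0)\le1/n$. Put $v(x)=\eps f(x-\mu)/f(x)$ on $(0,x_0)$, and $v=0$ elsewhere. Let $\varphi$ be the logarithm of $v$ after clipping $v$ to $[\eps,1]$.

\medskip\noindent\emph{Step 1: the total variation of $\varphi$ is at most $C\log n$.}
The range of $\varphi$ has length at most $\log n$, which bounds the jumps at $0$, $\mu$ and $x_0$. On $(0,\min(\mu,x_0))$ the function $v$ is nondecreasing. On $(\mu,x_0)$ we have $1/(n\mu)<f(x)\le1/\mu$. Hence $\varphi$ does not change there if $f(x-\mu)$ is replaced by $a(x)=\min(f(x-\mu),1/(\eps\mu))$. On that interval $\log a$ and $\log f$ are monotone, with ranges of length at most $2\log n$ and $\log n$. This proves the claim.

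\medskip\noindent\emph{Step 2: the partition.}
Let $t_i=\tau(2^i/n)^{1/2}$, and let $L$ be the largest $i$ with $t_i\le1$. Then $t_0\ge4\eps$ and $\tau^2\le n2^{-L}<2\tau^2$. Starting from $\R$, split a dyadic interval $Q$ of level $i<L$ into its two children whenever $Q$ meets $I_0$ or $\sup_Qv>t_i$. Let $\cP$ be the resulting partition. Call a split interval of level $i$ \emph{regular} if $\inf_Qv\ge t_i/2$.

We count the irregular split intervals. At most two per level meet $I_0$. On each of the others, $\varphi$ crosses the band $[\log(t_i/2),\log t_i]$, which has width $\log2$. The intervals of one level are disjoint, and the bands with $i$ of a given parity do not overlap. By Step~1 there are therefore at most $C\log n$ irregular split intervals. So all cells of $\cP$ have a regular parent, except for at most $K=C\log n$ of them, where we take $C\ge1$.

If $Q$ has a regular parent of level $i$, then $g\ge(1+t_i/4)f$ on $Q$. Hence
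\[
nD(Q)\ge n2^{-i-1}(t_i/9)^2=\tau^2/162.
\]
Writing $\Delta=\Delta(\cP)$, we conclude that
\begin{equation}\label{count}
|\cP|\le K+162\Delta/\tau^2.
\end{equation}

\noindent\emph{Step 3: the partition accounts for $H^2$.}
The set $\{g\le f\}$ contains $(-\infty,0)$. It contributes at most $n\eps^2\le1$ to $nH^2$, because $g\ge(1-\eps)f$. Beyond $x_0+\mu$ we have $g\ge f$, and the contribution is at most
\[
n\int_{x_0+\mu}^\infty(g-f)=n\eps F(I_0)\le1.
\]
Now consider the remaining points, cell by cell. In a cell of level $i<L$ they lie in $(0,x_0)$ and satisfy $0<g-f\le t_if$, so they contribute at most $nt_i^22^{-i}=\tau^2$. In a cell $Q$ of level $L$ they contribute at most $nG(Q)\le2nD(Q)+4\tau^2$. With \eqref{count},
\[
nH^2\le2\Delta+5\tau^2|\cP|\le812\Delta+5\tau^2K.
\]
If $nH^2\ge817\tau^2K$, then $\Delta\ge\tau^2K$, and \eqref{count} gives $|\cP|\le163\Delta/\tau^2$.
\end{proof}

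\section{Scan tests}\label{sec:scan}

Besides the two tests of \citep{ay}, we consider one that adds up the evidence from several intervals. With $Z_Q=(\sqrt{N(Q)}-\sqrt{nF(Q)})_+$, the \emph{tree scan} rejects for large values of
\[
W_n=\max_{\cP}\sum_{Q\in\cP}(Z_Q^2-3).
\]
The maximum is over dyadic partitions whose cells have $F$-mass at least $1/n$. Penalized dyadic partitions are a standard device in estimation \citep{cart,kn}. As there, a bottom-up recursion computes the maximum, here in $O(n)$ operations.

\subsection{Performance bounds}

\begin{thm}\label{thm:scan}
There is a universal constant $C$ such that, for any unimodal $F$, possibly depending on $n$, and any $\eps\le n^{-1/2}$:
\begin{itemize}
\item[(a)] the Stouffer scan is powerful if $nH^2\ge C(\log n)^3$;
\item[(b)] the Tippett scan is powerful if $nH^2\ge C(\log n)^2$;
\item[(c)] the tree scan is powerful if $nH^2\ge C\log n$.
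\end{itemize}
\end{thm}

\begin{proof}
For any cell $Q$,
\begin{equation}\label{Z}
Z_Q\ge\sqrt{nD(Q)}-Y_Q,\qquad Y_Q:=\frac{|N(Q)-nG(Q)|}{\sqrt{nG(Q)}},\qquad \E_1Y_Q^2\le1.
\end{equation}

(a) Lemma~\ref{lem:part} with $\tau^2=1630(\log n)^2$ gives a cell with $nD(Q)\ge10(\log n)^2$. This cell is not $\R$, so $F(Q)\le1/2$. By \eqref{Z}, $Z_Q\ge3\log n$ with probability tending to 1. On that event, with $\lambda=nF(Q)$, the smallest interval containing the observations in $Q$ gives
\[
S_n\ge\frac{N(Q)-\lambda}{1+\sqrt\lambda}=\frac{Z_Q(Z_Q+2\sqrt\lambda)}{1+\sqrt\lambda}\ge Z_Q.
\]
We conclude with the null bound $\P_0(S_n\ge3\log n)\to0$ of \citep{ay}.

(b) Under the null each term in $T_n$ is uniform, so the test rejects whenever $T_n\le\alpha/n^2$. Lemma~\ref{lem:part} with $\tau^2=326\log n$ gives a cell with $nD(Q)\ge2\log n$. The $N(Q)$ observations in it have p-values within a range of $F(Q)$. Recall that $\mathsf B(u;j,n-j+1)=\P(\mathrm{Bin}(n,u)\ge j)$, and take $j=N(Q)-1$. By \eqref{chernoff} and \eqref{Z}, with probability tending to 1,
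\[
T_n\le\exp\big(-2(Z_Q-1)^2\big)\le n^{-3}.
\]

(c) We first bound $W_n$ under the null. Suppose the sample size is Poisson with mean $n$. The $Z_Q$ in a partition are then independent, and $\E e^{Z_Q^2}\le2$ by \eqref{chernoff}. At most $4^{m-1}$ dyadic partitions have $m$ cells. Adding observations does not decrease $W_n$, and the Poisson sample size is at least $n$ with probability at least $1/2$. Hence, for the original sample,
\[
\E_0e^{W_n}\le2\sum_{m\ge1}4^{m-1}(2e^{-3})^m\le1.
\]
So the test rejects whenever $W_n>\log(1/\alpha)$.

Lemma~\ref{lem:part} with $\tau^2=16\cdot163$ gives a partition with $m$ cells and $\Delta\ge\max(16m,\log n)$. Under the alternative, $\chi^2=\sum_QY_Q^2$ is Pearson's statistic. It has mean $m-1$ and variance
\[
2(m-1)+\frac1n\Big(\sum_Q\frac1{G(Q)}-m^2-2m+2\Big)\le3m,
\]
since $nG(Q)\ge1$ for every cell. By Chebyshev's inequality, $\chi^2\le m+\Delta/8$ with probability at least $1-12/\Delta$. On that event, \eqref{Z} gives $W_n\ge\Delta/2-\chi^2-3m\ge\Delta/8\to\infty$.
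\end{proof}

\begin{cor}\label{cor:first}
Let $F$ be unimodal and let $(\mu_n)$ be any sequence. If $\liminf nH^2>0$ at $\eps=n^{-\beta}$, then all three tests are powerful at $\eps=n^{-\beta'}$ for every $1/2\le\beta'<\beta$.
\end{cor}

\begin{proof}
The map $\eps\mapsto H^2$ is convex and vanishes at $0$. Passing from $\beta$ to $\beta'$ therefore multiplies $nH^2$ by at least $n^{\beta-\beta'}$.
\end{proof}

\subsection{A lower bound for all scan tests}

No choice of intervals or critical values improves on the order in part (b).

\begin{thm}\label{thm:scanlower}
Let $F$ be the law of the square of a standard Cauchy variable, and let $\eps=n^{-\beta}$ with $1/2<\beta<1$. There is $c'>0$ such that every sequence of level-$\alpha$ scan tests has power at most $2\alpha+o(1)$ against some shifts $\mu_n$ with $nH^2\ge c'(\log n)^2$.
\end{thm}

\begin{proof}
Here $f(x)=1/(\pi\sqrt x(1+x))$ for $x>0$. Let $s=c\log n$, with $c>0$ to be chosen; the constants $C$ below do not depend on $c$. Define $\mu_0$ by $n\eps^2\mu_0^{3/2}=s$. On $[\mu_0,4\mu_0]$ we have $f\asymp\mu_0^{-3/2}$. Put $t_0=\sqrt{\mu_0}$ and $M=\lfloor t_0/9\rfloor$, so that $M\ge n^{(2\beta-1)/3}$ eventually.

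\medskip\noindent\emph{Choice of the shift.}
For $1\le j\le M$, let $V_j$ be the interval with center $\mu_0+9jt_0$ and radius $4t_0$. Let $E_j$ be the event that some interval inside $V_j$ causes rejection. Under the null, the observations in a set of $F$-mass $p$ are within total variation $p$ of a Poisson process with intensity $nF$, because $\mathrm{Bin}(n,p)$ is within $p$ of the Poisson law with the same mean \citep{bh}. The $V_j$ are disjoint and have total mass $o(1)$. For the Poisson process the $E_j$ are thus independent, and their union has probability at most $\alpha+o(1)$. So their probabilities sum to at most $C$. As $F(V_j)\le C/M$, some $j$ has $\P_0(E_j)\le C/M$. Let $\mu$ be the center of this $V_j$.

\medskip\noindent\emph{The Hellinger distance.}
Let $w=(s/(n\eps))^2$. At $x=\mu+y$ with $w\le y\le1$, we have $g(x)\le Cf(x)$ and $g(x)-f(x)\ge\eps y^{-1/2}/C$. Hence $nH^2\ge s\log(1/w)/C\ge c'(\log n)^2$.

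\medskip\noindent\emph{Intervals inside $V_j$.}
Let $t$ run over $t_0,t_0/2,t_0/4,\dots$, down to the first value $t_*\le n^{-2}$. Let $\cK_t$ consist of the scanned intervals contained in $[\mu-4t,\mu+4t]$ but not in $[\mu-2t,\mu+2t]$. If such an interval meets $[\mu,\mu+t]$, it contains one of
\[
B^+=[\mu+t,\mu+2t],\qquad B^-=[\mu-2t,\mu-t].
\]
So $\cK_t=\cK_t^+\cup\cK_t^-$, where each member of $\cK_t^\pm$ misses $[\mu,\mu+t]$ or contains $B^\pm$.

Fix a sign and modify a sample from $G$ as follows. Move each contaminated observation in $[\mu,\mu+t]$ to a uniform position in $B^\pm$. Replace each contaminated observation beyond $\mu+4t$ by a fresh draw from $F$. No count over $\cK_t^\pm$ decreases. The new sample is iid with density $(1-\eps)f+\eps q$, and since $f(y)\le y^{-1/2}$,
\[
\int\frac{q^2}f\le C\mu_0^{3/2}\Big(\frac{F[0,t]^2}t+\int_t^{4t}f^2\Big)+3\le C\mu_0^{3/2}.
\]
Its likelihood ratio has null second moment at most $\exp(n\eps^2\int q^2/f)\le n^{Cc}$. By the Cauchy--Schwarz inequality, $\cK_t^\pm$ causes rejection with probability at most $(Cn^{Cc}/M)^{1/2}$. There are $O(\log n)$ values of $t$, so these probabilities sum to $o(1)$ if $c$ is small.

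With probability $1-o(1)$, no contaminated observation lies in $[\mu-2t_*,\mu+2t_*]$. Replacing all contaminated observations by draws from $F$ then shows that intervals inside this window cause rejection with probability at most $\P_0(E_j)+o(1)=o(1)$.

\medskip\noindent\emph{Intervals not inside $V_j$.}
Split them into two classes in the same way, with $t=t_0$. Move the contaminated observations in $[\mu,\mu+t_0]$ to $B^\pm$ and leave all others in place. Now
\[
\int\frac{q^2}f\le\frac{C\mu_0^{3/2}}{t_0}+2\int_{t_0}^\infty\frac{f(y)^2}{f(y+\mu)}\,dy\le\frac{C\mu_0^{3/2}}{t_0}+C,
\]
where we bounded $f(y+\mu)$ from below by $f(2\mu)$ for $y\le\mu$, and by $f(2y)$ for $y>\mu$. Thus $n\eps^2\int q^2/f\to0$, and the modified sample is within total variation $o(1)$ of a null sample. Each of the two classes causes rejection with probability at most $\alpha+o(1)$.
\end{proof}

\section{Likelihood scan test}\label{sec:lik}

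We now suppose that $F$ is a mixture of at most $k$ unimodal distributions. That is, $f=f_1+\dots+f_k$, where $f_i\ge0$ is unimodal with mode $z_i$. The price will be expressed through
\[
\ell_n=\log k+\log\min(n,\sqrt n/\eps).
\]
When $\eps=n^{-\beta}$, this is $\ell_n=\log k+\min(1,\beta+\frac12)\log n$.

Our test combines two known ideas, averaging likelihood ratios \citep{walther,cw} and bracketing them \citep{ws}. What removes all regularity conditions is that the brackets are cut at quantiles of $F$. Let $\Phi(\nu)=\sum_iF[z_i,z_i+\nu]$, and divide the shifts into the intervals
\[
B_j=\{\nu>0:\ j-1\le n\Phi(\nu)<j\},\qquad 1\le j\le J:=\lfloor n\Phi(\infty)\rfloor+1\le kn+1.
\]
Let $\Lambda_{\eta,\nu}(x)=1-\eta+\eta f(x-\nu)/f(x)$, with the value $\infty$ where $f(x)=0$. Put $\kappa=e^3$ and
\[
\lambda_{\eta,j}(x)=\sup_{\nu\in B_j}\min\big(\Lambda_{\eta,\nu}(x),\kappa\big),
\]
with $\sup\emptyset=0$. The \emph{likelihood scan} rejects for large values of
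\[
A_n=\frac1{|\cE|}\sum_{\eta\in\cE}\sum_{j=1}^J\omega_j\prod_{i=1}^n\lambda_{\eta,j}(X_i),
\qquad
\omega_j=\frac{j^{-1}+(J+1-j)^{-1}}{2(1+\log J)},
\]
where $\cE=\{e^{-i/\log n}:1\le i\le\lceil(\log n)^2\rceil\}$. Note that $\sum_j\omega_j\le1$. The test uses $F$ but not $(\eps,\mu)$.

\subsection{Performance bound}

\begin{lem}\label{lem:null}
For all $n$, $k$ and $F$ as above, $\E_0A_n\le e^\kappa$.
\end{lem}

\begin{proof}
Let $b\le b'\le\infty$ be the endpoints of a nonempty $B_j$, and let $\Gamma=\bigcup_i[z_i+b,z_i+b']$. Then $F(\Gamma)\le\Phi(b')-\Phi(b)\le1/n$. For $\nu\in B_j$, unimodality gives
\[
f_i(x-\nu)\le f_i(x-b)\ \text{ if } x<z_i+b,\qquad f_i(x-\nu)\le f_i(x-b')\ \text{ if } x>z_i+b'.
\]
Integrated over their ranges, these two bounds add up to at most $\int f_i$. Summing over $i$,
\[
\int_{\Gamma^c}\sup_{\nu\in B_j}f(x-\nu)\,dx\le1.
\]
On $\Gamma$ we use $\lambda_{\eta,j}\le\kappa$. Hence $\E_0\lambda_{\eta,j}(X_1)\le1+\kappa/n$, and the lemma follows by independence.
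\end{proof}

\begin{thm}\label{thm:upper}
Let $F$ be a mixture of at most $k$ unimodal distributions, where $F$ and $k$ may depend on $n$. Let $\eps\to0$ and fix $\delta>0$. The likelihood scan is powerful if
\[
nH^2\ge(\tfrac12+\delta)\,\ell_n.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:null}, it suffices to show that $A_n\to\infty$ in probability. Write $\Lambda=\Lambda_{\eps,\mu}$ and $Y=\log\min(\Lambda,\kappa)$, so that $\E_1Y=\int(gY-g+f)$. Where $\Lambda\le\kappa$, the integrand is $f\psi(\Lambda)$, and $\Lambda\ge1-\eps$. Where $\Lambda>\kappa$, it is $2g+f\ge2(\sqrt g-\sqrt f)^2$. By \eqref{psi},
\[
\E_1Y\ge\big(2+\log(1-\eps)\big)H^2.
\]
Also $gY^2\le C(\sqrt g-\sqrt f)^2$ pointwise, since $\Lambda\ge1/2$ and $Y\le3$. By Chebyshev's inequality, $\sum_iY(X_i)\ge(2-o_P(1))nH^2$.

The hypothesis forces $\eps\ge1/n$ eventually, so there is $\eta\in\cE$ with $e^{-1/\log n}\eps\le\eta\le\eps$. Let $j$ be such that $\mu\in B_j$. Where $f>0$, the map $\eta\mapsto\log\min(\Lambda_{\eta,\mu},\kappa)$ is concave and vanishes at $0$. So $\log\lambda_{\eta,j}\ge(\eta/\eps)Y$ there, and the same is clear where $f=0$. Consequently,
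\[
\log A_n\ge(2-o_P(1))nH^2-\log j-O(\log\log(kn)).
\]

It remains to bound $j$. For any $z$,
\[
\eps F[z,z+\mu]=G(z+\mu,\infty)-F(z+\mu,\infty)\le H.
\]
Thus $\Phi(\mu)\le k\min(1,H/\eps)$, and $j\le1+n\Phi(\mu)\le2e^{\ell_n}\sqrt{nH^2}$. Since $\ell_n\ge\log k+\frac12\log n$, we obtain
\[
\log A_n\ge(2-o_P(1))nH^2-(1+o(1))\ell_n\to\infty. \qedhere
\]
\end{proof}

\subsection{A lower bound for all tests}

The next lemma is the usual truncated second moment argument, as in \citep{ingster}. The notation $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refers to $L^2(F)$.

\begin{lem}\label{lem:second}
Let $G_1,\dots,G_M$ have densities $1+h_j+\xi_j$ with respect to $F$, where $\int h_j\,dF=0$ and $M\to\infty$. Suppose that, for a fixed $\delta>0$ and uniformly in $j\ne j'$,
\[
\|h_j\|_\infty\to0,\quad n\|\xi_j\|^2\to0,\quad n\langle h_j,h_{j'}\rangle\le o(1),\quad n\|h_j\|^2\le(2-\delta)\log M.
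\]
Then every level-$\alpha$ test has power at most $\alpha+o(1)$ against some $G_j$. Moreover, the Hellinger distance between $F$ and $G_j$ is $(\frac12+o(1))\|h_j\|+o(n^{-1/2})$.
\end{lem}

\begin{proof}
The squared Hellinger distance between $G_j$ and $(1+h_j)F$ is at most $2\|\xi_j\|^2=o(1/n)$. We may therefore take $\xi_j=0$, and the last claim follows by expanding $\sqrt{1+h_j}$.

Let $L_j=\prod_i(1+h_j(X_i))$ and $\tilde L_j=L_j\1\{L_j\le M^{1-\delta/4}\}$. Under $G_j$, the variable $\log L_j$ has mean at most $(1-\delta/2+o(1))\log M$ and variance $O(\log M)$. So $\E_0\tilde L_j\to1$. Further,
\[
\E_0\tilde L_j^2\le M^{1-\delta/4},\qquad \E_0\tilde L_j\tilde L_{j'}\le(1+\langle h_j,h_{j'}\rangle)^n\le1+o(1).
\]
Under the null, the average of the $\tilde L_j$ thus tends to 1 in $L^2$, and the average of the $L_j$ tends to 1 in $L^1$. The average power of any level-$\alpha$ test is then at most $\alpha+o(1)$.
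\end{proof}

Our hard instances are combs that barely overlap their own translates. Densities with randomly removed pieces play a similar role in \citep{cv}.

\begin{lem}\label{lem:comb}
For integers $k\ge1$ and $q\ge2$, there is a set $\cA$ of $k$ integers in $[0,kq)$ such that
\[
|\cA\cap(\cA+d)|\le t:=\max\big(12k/q,\ 2\log_2(kq)\big)\quad\text{for all integers } d\ne0.
\]
\end{lem}

\begin{proof}
Choose an integer $a_i$ uniformly in each block $[iq,(i+1)q)$, $0\le i<k$, independently. Fix $0<d<kq$ and reveal the $a_i$ from right to left. The possible values of $a_i+d$ meet at most two blocks, so $a_i+d\in\cA$ has conditional probability at most $2/q$. The overlap is therefore dominated by $\mathrm{Bin}(k,2/q)$. It exceeds $t$ with probability at most $(2ek/(qt))^t\le2^{-t}$, and a union bound over $d$ concludes.
\end{proof}

\begin{thm}\label{thm:lower}
Fix $\beta\in(0,1)$, $0<\gamma<\min(\beta,1-\beta)$ and $\delta\in(0,1)$. Let $\eps=n^{-\beta}$, and let $k=k_n\ge1$ satisfy $\log k\le n^\gamma$. There are mixtures $F_n$ of at most $k$ unimodal distributions for which every level-$\alpha$ test has power at most $\alpha+o(1)$ against some shift with
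\[
nH^2\ge(\tfrac12-\delta)\,\ell_n.
\]
\end{thm}

\begin{proof}
Write $\ell=\ell_n=O(n^\gamma)$ and set
\[
R=\frac{\min(1,n^{\beta-1/2})}{\log n},\qquad p=\frac{\ell\log n}n,\qquad q=\lfloor R/p\rfloor,\qquad m=\frac{\ell\sqrt{(1-\delta)\log n}}{n\eps}.
\]
Then $n\eps^2m^2/p=(1-\delta)\ell$. The condition on $\gamma$ gives $m\to0$, $n\eps^2m\to0$ and $\ell/q\to0$.

Let $k'=k$ if $k\ge\ell^3$, and $k'=1$ otherwise. Put $M=k'q$, so that $\log M\sim\ell$. Take $\cA$ from Lemma~\ref{lem:comb} with $k'$ in place of $k$, and translate it so that $\min\cA=0$. Its overlaps are at most $\theta k'$, where $\theta\ell\to0$. (When $k'=1$ we can take $\theta=0$.) With $w=p/k'$, the set $S=\bigcup_{a\in\cA}[aw,(a+1)w)$ lies in $[0,R]$ and has length $p$. Define
\[
f=(1-m)f_0+\frac mp\1_S,\qquad f_0(x)=\tfrac12e^{-|x|}.
\]
The first term plus the first tooth of $S$ is unimodal, so $F_n$ is a mixture of at most $k'$ unimodal distributions.

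Consider the shifts $\mu_j=jw\le R$, $1\le j\le M$, and let $S_j=S+\mu_j$. Any two of $S,S_1,\dots,S_M$ overlap in length at most $\theta p$. The $j$th alternative has density $1+h_j+\xi_j$ with respect to $F_n$, where
\[
h_j=\eps m\Big(\frac{\1_{S_j}}{pf}-1\Big),\qquad
\xi_j=\eps(1-m)\frac{f_0(\cdot-\mu_j)-f_0}f+\eps m\Big(1-\frac{\1_S}{pf}\Big).
\]
We have $|f_0(\cdot-\mu_j)-f_0|\le(e^R-1)f_0$, and $f\ge m/p$ on $S$. Therefore
\[
n\|\xi_j\|^2\le2n\eps^2(e^R-1)^2+2n\eps^2m\to0.
\]
On $[0,2R]$ we have $f\ge\frac12-o(1)$, and $f=\frac12+o(1)$ outside $S$. Therefore
\[
\|h_j\|_\infty\le\frac{3\eps m}p\le\frac3{\sqrt{\log n}},\qquad
n\|h_j\|^2\sim2(1-\delta)\ell,\qquad
n\langle h_j,h_{j'}\rangle\le3\theta\ell\to0.
\]
Lemma~\ref{lem:second} applies, and it also gives $nH^2\sim\frac12(1-\delta)\ell$ for each of these shifts.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Power-law models}

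For tails $f(x)=x^{-a-1+o(1)}$, the boundary found in \citep{ay} is $\mu=n^{(2\beta-1)/(a+1)+o(1)}$. We determine the boundary up to a factor $1+o(1)$. Let $F$ be unimodal with mode $0$. Suppose that $f$ is bounded, and regularly varying at $+\infty$ with index $-(a+1)$, where $a\ge0$. Let $\eps=n^{-\beta}$ with $1/2<\beta<1$, and define
\[
\rho_n(\mu)=\frac{n\eps^2\int f^2}{f(\mu)\log n},\qquad \rho^*=\frac{2(2\beta-1)}{a+1}.
\]

\begin{thm}\label{thm:power}
If $\liminf\rho_n(\mu_n)>\rho^*$, the likelihood scan with $k=1$ is powerful. If $\rho_n(\mu_n)\to\rho\in(0,\rho^*)$, every level-$\alpha$ test has power at most $\alpha+o(1)$ against some shift in $[\mu_n,(1+1/\log n)\mu_n]$.
\end{thm}

\begin{proof}
We use three standard facts on regular variation \citep{bgt}. As $x\to\infty$, we have $f(x)=x^{-a-1+o(1)}$ and $1-F(x)\le x^{-a+o(1)}$, and $f(x')\sim f(x)$ whenever $x'\sim x$. Write $\mu=\mu_n$. Passing to a subsequence, we assume that $\rho_n(\mu)\to\rho\in(0,\infty]$. Then $f(\mu)\to0$ and $\mu\to\infty$.

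\medskip\noindent\emph{Case 1: $\rho=\infty$.}
Fix $t$ with $F[-t,t]\ge1/2$, and let $I=[\mu-t,\mu+t]$. Then $F(I)\le Cf(\mu)$ and, eventually, $G(I)-F(I)\ge\eps/3$. Hence
\[
nH^2\ge nD(I)\ge\min\big(n\eps,\ \rho_n(\mu)\log n\big)/C\gg\log n,
\]
and Theorem~\ref{thm:upper} applies.

\medskip
From now on $\rho<\infty$, so that $\log\mu\sim\frac12\rho^*\log n$. Let $\nu\sim\mu$ and $r_\nu=f(\cdot-\nu)/f$. We have $r_\nu\le1$ on $(-\infty,0)$ and $r_\nu\le C$ on $(2\nu,\infty)$, while $f\ge f(\mu)/C$ on $(0,2\nu]$. Using also $f(y)\le1/|y|$, we get for every $t>0$
\begin{equation}\label{tail}
\eps\sup r_\nu\le\frac{C\eps}{f(\mu)}\to0,\qquad \int_{|x-\nu|>t}r_\nu^2\,dF\le C+\frac C{tf(\mu)}.
\end{equation}
Take $t=(\log n)^2$ and $V_\nu=[\nu-t,\nu+t]$, so that $f\sim f(\mu)$ uniformly on $V_\nu$. Write $\Lambda_{\eps,\nu}=1+h_\nu+\xi_\nu$ with $h_\nu=\eps(r_\nu\1_{V_\nu}-F[-t,t])$. Then $\|h_\nu\|_\infty\to0$ and $n\|\xi_\nu\|^2\to0$ by \eqref{tail}, and $n\|h_\nu\|^2\sim\rho\log n$.

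\medskip\noindent\emph{Case 2: $\rho<\rho^*$.}
Take $M=\lfloor\mu/(3t\log n)\rfloor$ shifts in the stated range, spaced $3t$ apart. Their windows are disjoint, so $\langle h_\nu,h_{\nu'}\rangle\le0$. Since $2\log M\sim\rho^*\log n$, Lemma~\ref{lem:second} applies.

\medskip\noindent\emph{Case 3: $\rho^*<\rho<\infty$.}
Choose $\eta\in\cE$ with $\eta\sim\eps$. Put $u=\Lambda_{\eps,\mu}-1$, and $u_\nu=\Lambda_{\eta,\nu}-1$ for $\nu\in I:=[\mu,\mu+1/\log n]$. These functions tend to $0$ uniformly, so the cap $\kappa$ is inactive, and $n\|u\|^2\sim\rho\log n$. By \eqref{tail} and the continuity of translations in $L^2(\R)$, we have $\|u_\nu-u\|=o(\|u\|)$ uniformly in $\nu\in I$. Under the alternative, $\log(1+u_\nu(X_1))$ therefore has variance $O(\|u\|^2)$ and mean
\[
\langle u,u_\nu\rangle-\tfrac12\|u_\nu\|^2+o(\|u\|^2)\sim\tfrac12\|u\|^2.
\]
Fix $\rho'\in(\rho^*,\rho)$. Uniformly over the $j$ for which $B_j$ meets $I$, Chebyshev's inequality gives
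\begin{equation}\label{good}
\prod_i\lambda_{\eta,j}(X_i)\ge n^{\rho'/2}
\end{equation}
with probability $1-o(1)$.

There are at least $nF(I)\sim nf(\mu)/\log n$ such indices. Each satisfies $J+1-j\le n(1-F(\mu))+2$, and $n(1-F(\mu))\to\infty$. Their total weight is thus at least
\[
\frac{f(\mu)}{C(1-F(\mu))(\log n)^2}\ge\mu^{-1+o(1)}=n^{-\rho^*/2+o(1)}.
\]
By Markov's inequality, with probability tending to 1, \eqref{good} holds for indices carrying half of that weight. Then $A_n\ge n^{(\rho'-\rho^*)/2+o(1)}\to\infty$.
\end{proof}

For the standard Cauchy distribution, the adaptive detection boundary is therefore
\[
\mu_n\sim n^{\beta-1/2}\sqrt{2(2\beta-1)\log n}.
\]
In general $nH^2\sim\frac14\rho^*\log n$ at the boundary. So the order $\log n$ in Theorem~\ref{thm:scan}(c) cannot be improved even for a fixed power law.

\subsection{A model where adaptation is impossible}

Some condition on $F$ is needed. Recall that $nH^2\le2n^{1-\beta}$ always holds. The next result shows that the price can come close to this maximum.

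\begin{thm}\label{thm:none}
Let $\eps=n^{-\beta}$ with $1/2<\beta<1$, and let $0<\gamma<1-\beta$. There is a fixed $F$ with a positive density, and a sequence of sample sizes along which every level-$\alpha$ test has power at most $\alpha+o(1)$ against some shift with $nH^2\ge n^\gamma/10$.
\end{thm}

\begin{proof}
Apply the construction of Theorem~\ref{thm:lower} with $k=\lfloor\exp(n^\gamma)\rfloor$ and $\delta=3/4$, at sample sizes $n_1<n_2<\cdots$. Denote the resulting objects by $S^{(i)},R_i,p_i,m_i$. With $n_0=1$, choose each $n_i$ so large that
\[
R_i\le2^{-i-2},\qquad m_i\le2^{-i-1}/n_{i-1},\qquad n_i^{1-2\beta}\max_{i'<i}(m_{i'}/p_{i'})^2\le1/i.
\]
Define
\[
f=\Big(1-\sum_im_i\Big)f_0+\sum_i\frac{m_i}{p_i}\1_{2^{-i}+S^{(i)}}.
\]
Let $n=n_i$. The combs of index greater than $i$ have total mass $o(1/n)$. Transferring that mass to $f_0$ changes all error probabilities, and $\sqrt nH$, by $o(1)$. After the transfer, $f_0$ has a weight $c_i\in[1/2,1]$.

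We now repeat the proof of Theorem~\ref{thm:lower} for the $i$th comb. This comb and its translates lie in $[2^{-i},2^{-i+1})$, which is disjoint from the earlier combs. There are two changes. First, $\xi_j$ gains the term $\eps(u(\cdot-\mu_j)-u)/f$, where $u$ is the sum of the earlier combs. This term is supported in $[0,2]$, where $f$ is bounded below, so $n$ times its squared norm is at most $Cn\eps^2\sup u^2\le C/i$. Second, the background density near the comb is $c_i/2+o(1)$, so that $n\|h_j\|^2\sim\ell/(2c_i)\le\ell$. Lemma~\ref{lem:second} applies and gives $nH^2\ge(\frac18+o(1))\ell$, with $\ell\ge n^\gamma$.
\end{proof}

\section{Discussion}\label{sec:disc}

For unimodal base distributions, scanning over intervals is always first-order optimal in the sparse regime. In the worst case it loses one logarithmic factor relative to the best adaptive test, and combining several intervals recovers that factor.

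\paragraph{Worst-case and individual prices.}
Theorem~\ref{thm:upper} is uniform over the class of base distributions, and the distribution that matches it in Theorem~\ref{thm:lower} depends on $n$. A given $F$ may have a smaller price. Theorem~\ref{thm:power} identifies it for regularly varying tails. We have not determined it for every unimodal $F$.

\paragraph{Tests based on p-values.}
The tree scan has the optimal order when $\eps\le n^{-1/2}$. We do not know the best constant for tests that use only the p-values, and we make no claim about such tests for larger $\eps$. For the Stouffer scan, our bounds leave the worst-case price between $(\log n)^2$ and $(\log n)^3$.

\end{document}
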